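\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=violet]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tf}{\widetilde f}
\newcommand{\gr}[1]{\lVert #1\rVert}

\title[Hom complexes and a majority operation]{Homotopy types of Hom complexes with square-free codomains via a majority operation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55U05, 05C15, Secondary 55P15, 06A15}
\keywords{Hom complex, square-free graph, homotopy type, majority operation}

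\begin{document}

\begin{abstract}
Let $G$ and $H$ be finite connected graphs with at least two vertices, and suppose that $H$ has no $4$-cycle. Fujii, Kimura and Nozaki, and independently Matsushita, proved that every connected component of the Hom complex $\Hom(G,H)$ has the homotopy type of a point, a circle, or a component of $H\times K_2$. We give a short self-contained proof. The universal covering tree of $H$ carries a majority operation that commutes with its automorphisms. This operation passes to the components of a cover of $\Hom(G,H)$ and forces their homotopy groups to vanish.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{Hom complex} $\Hom(G,H)$ organizes the homomorphisms from a graph $G$ to a graph $H$ into a topological space. It grew out of Lov\'asz's work on chromatic numbers \cite{Lov78} and was studied systematically by Babson and Kozlov \cite{BK06}. If $G$ is connected and $H$ is a cycle, then every component of $\Hom(G,H)$ has the homotopy type of a point or a circle. This is due to \v Cuki\'c and Kozlov \cite{CK06} when $G$ is also a cycle, and to Fujii, Iwamasa, Kimura, Nozaki and Suzuki \cite{FIKNS} in general.

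A graph is \emph{square-free} if none of its subgraphs is a cycle of length four. The purpose of this paper is to give a short proof of the following theorem of Fujii, Kimura and Nozaki \cite{FKN}, obtained independently by Matsushita \cite{Mat}.

\begin{theorem}[{\cite[Theorem~1.1]{FKN}, \cite[Theorem~1.2]{Mat}}]\label{thm:main}
Suppose that $G$ and $H$ are finite connected graphs, each with at least one edge, and that $H$ is square-free. Then every connected component of $\Hom(G,H)$ has the homotopy type of
\begin{enumerate}[label=\textup{(\arabic*)}]
\item a point,
\item a circle, or
\item a connected component of the graph $H\times K_2$.
\end{enumerate}
Thus every component has the homotopy type of a \textup{(}possibly empty\textup{)} wedge of circles.
\end{theorem}

The graph $H\times K_2$ consists of two copies of $H$ when $H$ is bipartite, and is connected otherwise. Our argument also yields the refinement that says how often case (3) is needed.

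\begin{theorem}[{\cite[Theorem~1.2]{FKN}}]\label{thm:cases}
For $G$ and $H$ as in Theorem~\ref{thm:main}, the space $\Hom(G,H)$ is homotopy equivalent to a disjoint union of some points, some circles, and
\begin{itemize}
\item two copies of $H$, if $G$ and $H$ are bipartite;
\item one copy of $H\times K_2$, if $G$ is bipartite and $H$ is not;
\item nothing else, if $G$ is not bipartite.
\end{itemize}
It is empty if $H$ is bipartite and $G$ is not.
\end{theorem}

Here is the plan of the proof. Let $B_f$ be the component containing a homomorphism $f\colon G\to H$. As in \cite{FKN,Mat}, we write $B_f=E_f/\Gamma_f$ for a connected cover $E_f$, show that $E_f$ is contractible, and determine the group $\Gamma_f$.

The main saving is in the second step, where we do not construct a contraction at all. The elements of $E_f$ take their values in the universal covering tree of $H$. Applying a variant of the median of that tree vertex by vertex, we get a map $\mu\colon E_f^3\to E_f$. It is constant on each of the three coordinate axes through the base point, so it is trivial on homotopy groups. On the diagonal it is homotopic to the identity. Hence $E_f$ has no nontrivial homotopy groups. The third step then comes down to the fact that a nontrivial element of a free group has cyclic centralizer.

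\subsection*{Outline of this paper}
Section~\ref{sec:prelim} fixes notation and lists the textbook facts that we use; no other results are assumed. Section~\ref{sec:majority} constructs the majority operation. Sections~\ref{sec:cover}, \ref{sec:contractible} and \ref{sec:group} carry out the three steps above, and the last of them ends with the proofs of both theorems.

\subsection*{Related work}
We know of two earlier proofs of Theorem~\ref{thm:main}. Matsushita \cite[Section~4]{Mat} obtains contractibility from a three-stage filtration of the cover, retracting each term onto the preceding one. The proof in \cite[Section~5]{FKN} follows this idea, and uses a classification of the edges in a graph of reduced walks, auxiliary digraphs, and a description of the cover by tight closed walks. Lemma~\ref{lem:majority} and the proof of Theorem~\ref{thm:contractible} replace all of this.

The cover itself is not new. Describing it by equivariant maps between covering graphs is Matsushita's idea \cite[Section~3]{Mat}, and the version with ordinary universal covers appears in \cite[Appendix~A]{FKN}. We only give a direct verification of its properties.

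The three possibilities for $\Gamma_f$, and the commutation relation behind them, are due to Wrochna \cite[Lemma~7.5 and Theorem~8.1]{Wro20}. His theorem is quoted in \cite{FKN} and given another proof in the appendix of \cite{Mat}. In Section~\ref{sec:group} we prove the part that is needed in terms of deck transformations. Wrochna's algorithm also decides which case occurs for a given $f$ \cite[Remark~6.9]{FKN}; we do not revisit this algorithmic question.

The principle that an operation such as a majority forces homotopy groups to vanish goes back to Taylor \cite{Tay77}. Larose and Z\'adori \cite{LZ04} proved a general form of it for finite posets. Meyer and Opr\v sal \cite{MO} applied it to Hom complexes of finite graphs, where an operation on the codomain induces one on the complex and idempotence weakens to an inequality. We borrow this mechanism. It is also well known that trees have edge-preserving majority operations; see \cite{Ban92}. These results do not give Theorem~\ref{thm:main} directly, since $H$ need not have such an operation and the components of $\Hom(G,H)$ need not be contractible. Our contribution is to use the mechanism on the cover, with an operation that commutes with deck transformations.

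\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and set-valued homomorphisms}
Graphs are simple and may be infinite. We write $x\sim y$ for adjacency and $N_H(x)$ for the set of neighbors of $x$ in $H$. For sets of vertices, $A\sim B$ means that $a\sim b$ for all $a\in A$ and $b\in B$. In a square-free graph, and in particular in a tree, two distinct vertices have at most one common neighbor. The graph $H\times K_2$ has vertex set $V(H)\times\{0,1\}$, with $(x,i)\sim(y,j)$ when $x\sim y$ and $i\neq j$.

A \emph{set-valued homomorphism} $\varphi$ from $G$ to $H$ assigns a nonempty set $\varphi(u)\subseteq V(H)$ to each $u\in V(G)$, so that $u\sim v$ implies $\varphi(u)\sim\varphi(v)$. These form a poset $\Hom(G,H)$ under pointwise inclusion. Its singleton-valued elements are the ordinary homomorphisms, and every element lies above one of them. Set-valued homomorphisms can be composed on either side with ordinary ones: $(p\varphi)(u)=p(\varphi(u))$ and $(\varphi q)(s)=\varphi(q(s))$.

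\subsection{Poset topology}
Topological statements about a poset $P$ refer to the geometric realization $\gr{P}$ of its simplicial complex of chains. Monotone maps induce continuous maps, and the components of $\gr P$ correspond to the classes of the equivalence relation generated by comparability. We use three standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} For countable posets $P$ and $Q$, the projections induce a homeomorphism $\gr{P\times Q}\cong\gr P\times\gr Q$. Monotone maps $\alpha,\beta\colon P\to Q$ with $\alpha\leq\beta$ pointwise are homotopic \cite[Sections~9 and 10]{Bjo95}.
\item\label{T2} A connected CW complex with trivial $\pi_n$ for all $n\geq1$ is contractible \cite[Theorem~4.5]{Hat02}.
\item\label{T3} Call an action of a group $\Lambda$ on a space $Y$ a \emph{covering action} if every point has a neighborhood $U$ with $U\cap\lambda U=\emptyset$ for all $\lambda\neq1$. If moreover $Y$ is a contractible CW complex, then $Y/\Lambda$ is a $K(\Lambda,1)$: it has fundamental group $\Lambda$ and contractible universal cover. Two CW complexes that are both $K(\Lambda,1)$ are homotopy equivalent \cite[Proposition~1.40 and Theorem~1B.8]{Hat02}.
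\end{enumerate}

\subsection{Universal covers of graphs}
From now on, $G$ and $H$ are as in Theorem~\ref{thm:main}. Let
\[
q\colon S\to G\qquad\text{and}\qquad p\colon T\to H
\]
be their universal covers. So $S$ and $T$ are trees, and $q$ and $p$ are homomorphisms that map the neighborhood of each vertex bijectively onto the neighborhood of its image. The deck groups
\[
\Sigma=\{\sigma\in\mathrm{Aut}(S)\mid q\sigma=q\}\qquad\text{and}\qquad\Gamma=\{\gamma\in\mathrm{Aut}(T)\mid p\gamma=p\}
\]
are countable free groups, and they act freely and transitively on the fibers of $q$ and $p$, respectively \cite[Sections~1.3 and 1.A]{Hat02}. Since every edge of $G$ is the image of an edge of $S$, we have for each graph $K$ an isomorphism of posets
\begin{equation}\label{eq:descent}
\Hom(G,K)\cong\{\varphi\in\Hom(S,K)\mid\varphi\sigma=\varphi\text{ for all }\sigma\in\Sigma\},\qquad\psi\mapsto\psi q.
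\end{equation}

Fix a proper $2$-coloring $\chi\colon V(T)\to\{0,1\}$; the \emph{color} of a vertex of $T$ is its value under $\chi$. An automorphism of $T$ either preserves or swaps the two colors. Let $\Gamma_\ev\subseteq\Gamma$ be the subgroup that preserves them. We have $\Gamma_\ev=\Gamma$ exactly when $\chi$ descends to $H$, that is, when $H$ is bipartite.

\section{A majority operation on the tree $T$}\label{sec:majority}

The \emph{median} of vertices $x_1,x_2,x_3$ of $T$ is the unique vertex $c$ lying on all three paths that join two of them. Each component of $T-c$ therefore contains $x_i$ for at most one index $i$. The median does not preserve adjacency: three distinct neighbors of $c$ have the same median as the triple $(c,c,c)$. A small correction repairs this.

\begin{definition}
Let $x_1,x_2,x_3\in V(T)$ have the same color, and let $c$ be their median. If $c$ also has this color, put $m(x_1,x_2,x_3)=c$. Otherwise, let $m(x_1,x_2,x_3)$ be the neighbor of $c$ on the path from $c$ to $x_1$.
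\end{definition}

\begin{lemma}\label{lem:majority}
On triples of vertices of the same color, $m$ has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$.
\item $m(\gamma x_1,\gamma x_2,\gamma x_3)=\gamma\,m(x_1,x_2,x_3)$ for every automorphism $\gamma$ of $T$.
\item If $x_i\sim y_i$ for $i=1,2,3$, then $m(x_1,x_2,x_3)\sim m(y_1,y_2,y_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (1) and (2) are immediate from the definition. For (3), let $c$ and $d$ be the medians of the $x_i$ and of the $y_i$. The two triples have opposite colors. So if $c=d$, then one of the two values of $m$ is $c$ and the other is a neighbor of $c$.

Suppose that $c\neq d$. For at most one $i$ does $x_i$ lie in the component of $T-c$ containing $d$, and for at most one $i$ does $y_i$ lie in the component of $T-d$ containing $c$. Choose an index $i$ of neither kind. Then the path from $x_i$ to $y_i$ passes through $c$ and afterwards through $d$. This path is a single edge, so $c=x_i$ and $d=y_i$. Thus neither median is corrected, and the two values of $m$ are the adjacent vertices $x_i$ and $y_i$.
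\end{proof}

\section{The cover $E_f\to B_f$}\label{sec:cover}

In this section we express $\Hom(G,H)$ as a quotient by $\Gamma$. This is the only place where we use that $H$ is square-free.

\begin{definition}
A \emph{lift} of $\psi\in\Hom(G,H)$ is an element $\varphi\in\Hom(S,T)$ with $p\varphi=\psi q$. Let $L\subseteq\Hom(S,T)$ be the subposet of all lifts of all elements of $\Hom(G,H)$. The group $\Gamma$ acts on $L$ by $\varphi\mapsto\gamma\varphi$.
\end{definition}

For $\varphi\in L$ and $s\in V(S)$, the set $\varphi(s)$ has a common neighbor, because $s$ is not isolated. Hence $\varphi(s)$ has a single color, and $p$ is injective on it. In particular, a lift of an ordinary homomorphism is singleton-valued.

\begin{proposition}\label{prop:lift}
Let $\psi\in\Hom(G,H)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a lift of $\psi$, and $\Gamma$ acts freely and transitively on the set of its lifts.
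\item If $\varphi$ is a lift of $\psi$ and $\psi'\leq\psi$, then $\psi'$ has exactly one lift $\varphi'\leq\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We first lift across one edge. Let $A\subseteq V(T)$ be a nonempty set with a common neighbor $z$, and let $B\subseteq V(H)$ be nonempty with $p(A)\sim B$. We claim that exactly one set $B'\subseteq V(T)$ satisfies $A\sim B'$ and $p(B')=B$. If $A=\{a\}$, this holds because $p$ maps $N_T(a)$ bijectively onto $N_H(p(a))$. If $|A|\geq2$, then also $|p(A)|\geq2$. By square-freeness, $z$ is the only common neighbor of $A$, and $p(z)$ is the only common neighbor of $p(A)$. So $B=\{p(z)\}$, and $B'=\{z\}$ is the unique solution. In both cases $B'$ is again a nonempty set with a common neighbor.

By square-freeness, $\psi$ has a singleton value at one end of any edge of $G$. Choose $s_0\in V(S)$ with $\psi(q(s_0))=\{y\}$. Every lift $\varphi$ has $\varphi(s_0)=\{x\}$ for some $x\in p^{-1}(y)$. Conversely, given $x\in p^{-1}(y)$, apply the claim along the edges of the tree $S$, moving away from $s_0$. This produces exactly one lift with $\varphi(s_0)=\{x\}$. The lifts of $\psi$ are therefore in $\Gamma$-equivariant bijection with $p^{-1}(y)$.

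(2) Since $p$ is injective on $\varphi(s)$, the only candidate is $\varphi'(s)=\{x\in\varphi(s)\mid p(x)\in\psi'(q(s))\}$, and this is a lift of $\psi'$.
\end{proof}

\begin{corollary}\label{cor:cover}
The poset $L$ is countable, the action of $\Gamma$ on $\gr L$ is a covering action, and $\gr L/\Gamma=\gr{\Hom(G,H)}$.
\end{corollary}

\begin{proof}
Countability follows from Proposition~\ref{prop:lift}(1). By part (2), comparable lifts of the same element are equal. So $\varphi$ and $\gamma\varphi$ are incomparable for $\gamma\neq1$, which means that their open stars in $\gr L$ are disjoint. These stars cover $\gr L$, so we have a covering action. Next, a chain in $L$ projects injectively to a chain in $\Hom(G,H)$. To lift a chain from $\Hom(G,H)$, one chooses a lift of its top element, and by part (2) this determines the rest. By part (1), the simplices of $\gr{\Hom(G,H)}$ are thus exactly the $\Gamma$-orbits of simplices of $\gr L$.
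\end{proof}

Fix a homomorphism $f\colon G\to H$ and a lift $\tf$ of $f$. Let $B_f$ be the component of $\Hom(G,H)$ containing $f$, let $E_f$ be the component of $L$ containing $\tf$, and put $\Gamma_f=\{\gamma\in\Gamma\mid\gamma E_f=E_f\}$. Every component of $\Hom(G,H)$ or of $L$ arises in this way. By Corollary~\ref{cor:cover}, the components of $\Hom(G,H)$ correspond to the $\Gamma$-orbits of components of $L$, and
\begin{equation}\label{eq:quotient}
\gr{B_f}=\gr{E_f}/\Gamma_f.
\end{equation}

\begin{lemma}\label{lem:invariants}
The following hold on $E_f$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $s\in V(S)$, the color of $\varphi(s)$ is the same for all $\varphi\in E_f$.
\item For each $\sigma\in\Sigma$, there is $\rho(\sigma)\in\Gamma$ such that $\varphi\sigma=\rho(\sigma)\varphi$ for all $\varphi\in E_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The color of $\varphi(s)$ is the same for comparable elements, which gives (1). For (2), note that $\varphi\sigma$ and $\varphi$ lift the same element, as $q\sigma=q$. So $\varphi\sigma=\gamma\varphi$ for a unique $\gamma\in\Gamma$. If $\varphi'\leq\varphi$ in $L$, then $\varphi'\sigma$ and $\gamma\varphi'$ lift the same element and both lie below $\varphi\sigma$. They are equal by Proposition~\ref{prop:lift}(2). Hence $\gamma$ is the same for comparable elements, and so for all of $E_f$.
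\end{proof}

\section{Contractibility of $E_f$}\label{sec:contractible}

We now transfer the majority operation from $T$ to $E_f$.

\begin{theorem}\label{thm:contractible}
The poset $E_f$ is contractible. Consequently, $B_f$ is a $K(\Gamma_f,1)$.
\end{theorem}

\begin{proof}
For $\varphi_1,\varphi_2,\varphi_3\in E_f$ and $s\in V(S)$, put
\[
\mu(\varphi_1,\varphi_2,\varphi_3)(s)=\{\,m(x_1,x_2,x_3)\mid x_i\in\varphi_i(s)\text{ for }i=1,2,3\,\}.
\]
This is defined by Lemma~\ref{lem:invariants}(1), and $\varphi=\mu(\varphi_1,\varphi_2,\varphi_3)$ belongs to $\Hom(S,T)$ by Lemma~\ref{lem:majority}(3). Lemmas~\ref{lem:invariants}(2) and \ref{lem:majority}(2) give $\varphi\sigma=\rho(\sigma)\varphi$, and hence $p\varphi\sigma=p\varphi$, for all $\sigma\in\Sigma$. So $\varphi\in L$ by \eqref{eq:descent}. We have obtained a monotone map $\mu\colon E_f^3\to L$. Since $\tf$ is singleton-valued, Lemma~\ref{lem:majority}(1) shows that every $\varphi\in E_f$ satisfies
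\begin{gather}
\mu(\varphi,\tf,\tf)=\mu(\tf,\varphi,\tf)=\mu(\tf,\tf,\varphi)=\tf,\label{eq:axes}\\
\mu(\varphi,\varphi,\varphi)\geq\varphi.\label{eq:diagonal}
\end{gather}
As $E_f^3$ is connected, \eqref{eq:axes} implies that $\mu$ takes its values in $E_f$.

Let $n\geq1$ and $\Lambda=\pi_n(\gr{E_f},\tf)$. By \ref{T1}, $\mu$ induces a group homomorphism $\mu_*\colon\Lambda\times\Lambda\times\Lambda\to\Lambda$. It is trivial on each of the three factors by \eqref{eq:axes}, so it is trivial. The map $\varphi\mapsto\mu(\varphi,\varphi,\varphi)$ factors through $\mu$, so it induces the trivial endomorphism of $\Lambda$. But this map is homotopic to the identity by \eqref{eq:diagonal} and \ref{T1}, so it induces an automorphism of $\Lambda$. Hence $\Lambda$ is trivial, and $E_f$ is contractible by \ref{T2}. The second assertion follows from \eqref{eq:quotient} and \ref{T3}.
\end{proof}

\section{The fundamental group of $B_f$}\label{sec:group}

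It remains to determine $\Gamma_f$. Using \eqref{eq:descent}, we identify $\Hom(G,T)$ with the $\Gamma$-invariant subposet
\[
L_0=\{\varphi\in L\mid\varphi\sigma=\varphi\text{ for all }\sigma\in\Sigma\}.
\]
By Lemma~\ref{lem:invariants}(2), $L_0$ is a union of components of $L$, namely those for which all $\rho(\sigma)$ equal $1$. We find these components by the usual device of folding a tree (cf.~\cite{BK06}).

\begin{lemma}\label{lem:tree}
The map $\varphi\mapsto\chi\varphi$ induces a bijection from the components of $\Hom(G,T)$ to the proper $2$-colorings of $G$. So $L_0$ has two components if $G$ is bipartite, and is empty otherwise.
\end{lemma}

\begin{proof}
Each $\varphi(u)$ has a single color, so $\chi\varphi$ is a proper $2$-coloring of $G$, and it is the same for comparable elements. Now let $\kappa$ be a proper $2$-coloring of $G$, and root $T$ at a vertex $r$ of color $0$. Define $\varphi_\kappa(u)=\{r\}$ if $\kappa(u)=0$, and $\varphi_\kappa(u)=N_T(r)$ otherwise. Then $\varphi_\kappa\in\Hom(G,T)$ induces $\kappa$. It suffices to connect each ordinary homomorphism $h\colon G\to T$ with $\chi h=\kappa$ to $\varphi_\kappa$.

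We use induction on the largest depth $d$ of a value of $h$. If $d\leq1$, then $h\leq\varphi_\kappa$. If $d\geq2$, obtain $h'$ from $h$ by replacing each value of depth $d$ with its grandparent. When $h(u)$ has depth $d$, both $h$ and $h'$ send every neighbor of $u$ to the parent of $h(u)$, which is adjacent to $h(u)$ and to $h'(u)$. Hence $u\mapsto\{h(u),h'(u)\}$ is an element of $\Hom(G,T)$ above $h$ and $h'$, and the induction hypothesis applies to $h'$.
\end{proof}

\begin{proposition}\label{prop:group}
If $E_f\subseteq L_0$, then $\Gamma_f=\Gamma_\ev$. Otherwise $\Gamma_f$ is trivial or infinite cyclic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tree}, the elements of $\Gamma_\ev$ preserve each component of $L_0$, and the other elements of $\Gamma$ exchange the two components. This proves the first assertion.

If $E_f\not\subseteq L_0$, then $\rho(\sigma)\neq1$ for some $\sigma\in\Sigma$. For $\gamma\in\Gamma_f$, apply Lemma~\ref{lem:invariants}(2) to $\gamma\tf\in E_f$ and to $\tf$:
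\[
\rho(\sigma)\gamma\tf=\gamma\tf\sigma=\gamma\rho(\sigma)\tf.
\]
Since $\Gamma$ acts freely on $L$, we get $\rho(\sigma)\gamma=\gamma\rho(\sigma)$. So $\Gamma_f$ lies in the centralizer of $\rho(\sigma)$. This centralizer is free, being a subgroup of a free group \cite[Theorem~1A.4]{Hat02}, and its center is nontrivial. It is therefore infinite cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:contractible}, $B_f$ is a $K(\Gamma_f,1)$. If $E_f\not\subseteq L_0$, then Proposition~\ref{prop:group} and \ref{T3} show that $B_f$ is homotopy equivalent to a point or a circle.

If $E_f\subseteq L_0$, then $\Gamma_f=\Gamma_\ev$. The homomorphism $(p,\chi)\colon T\to H\times K_2$ is bijective on neighborhoods, so it is the universal cover of a component $H'$ of $H\times K_2$. Its deck group is $\Gamma_\ev$. Thus $H'$ is also a $K(\Gamma_\ev,1)$, and $B_f\simeq H'$ by \ref{T3}. The last assertion holds because every connected graph is homotopy equivalent to a wedge of circles.
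\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
By the preceding proof, each $\Gamma$-orbit of components of $L_0$ contributes a copy of a component of $H\times K_2$, and every other orbit of components of $L$ contributes a point or a circle. If $G$ is not bipartite, then $L_0$ is empty. If $G$ is bipartite, then $L_0$ has two components. When $H$ is bipartite, we have $\Gamma=\Gamma_\ev$, so they form two orbits, each contributing a copy of $H$. When $H$ is not bipartite, they form one orbit, which contributes $H\times K_2$. Finally, a non-bipartite graph has no homomorphism to a bipartite one.
\end{proof}

\end{document}
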